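\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\spower}[2]{\left({#1}\!\downarrow\!{#2}\right)}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\mZ}{\mathbb{Z}}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Shifted Symmetric Functions via Division with Remainder]{Noncommutative Shifted Symmetric Functions via Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the specialization theorem of Laugwitz and Retakh, which writes the elementary and complete homogeneous noncommutative shifted symmetric functions as quotients of quasideterminants. Up to sign, both families are coefficients of remainders under division by a single monic polynomial. The proof works from the definition of a quasideterminant and needs neither Bazin's theorem, nor shift operators, nor a Jacobi--Trudi formula. After a change of variables it applies to arbitrary shift parameters. We also derive the shifted symmetry and the stability of these functions, and give a short proof of the basis theorem and product formula for shifted ribbon Schur functions.
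\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Bbbk$ denotes a field. The elementary and complete homogeneous symmetric polynomials over $\Bbbk$ have two classical descriptions. They are the coefficients of two mutually inverse generating series, and they are quotients of minors of a Vandermonde matrix.

The agreement of these descriptions persists when powers are replaced by shifted powers \cite{Mac,OO}, and when the variables no longer commute \cite{Getal}. The Specialization Theorem of Laugwitz--Retakh \cite[Section 3.1]{LR} shows that it survives both changes at once. The purpose of this paper is to prove that theorem by division with remainder. Section \ref{summary} compares the argument with the original one.

\subsection{Shifted Symmetric Functions}

Okounkov--Olshanski \cite{OO} define shifted Schur functions as quotients of determinants whose entries are falling powers of $x_1+n-1,\ldots,x_{n-1}+1,x_n$. These functions are symmetric in the quantities $x_j-j$, and do not change when a variable equal to zero is appended. For one-row and one-column diagrams, the generating series are taken in reciprocals of falling powers. The two series are inverse to each other up to a change of argument \cite[Corollary 12.3]{OO}.

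\subsection{Multiparameter Framework}

Replacing falling powers by the products $(t-a_1)\cdots(t-a_k)$ leads to multiparameter Schur functions, see \cite[6th Variation]{Mac}. These products and their reciprocals are dual under the residue pairing. This is a classical fact of Newton interpolation, and it is applied to factorial Schur functions by Bump--Hardt--Scrimshaw \cite[Proposition 2.5]{BHS}. We recall it, with its one-sentence proof, in Lemma \ref{residue}.

\subsection{Noncommutative Symmetric Functions}

For noncommuting variables, determinants give way to the quasideterminants of Gelfand--Retakh \cite{GR1}. In \cite[Section 7]{Getal} and \cite{GR2}, the elementary symmetric functions are the signed coefficients of the monic polynomial with right roots $x_1,\ldots,x_n$. Their expression through quasideterminants amounts to Cramer's rule. The expression for the complete homogeneous functions is the harder one, and \cite[Proposition 7.5]{Getal} obtains it from a noncommutative Bazin theorem, cf.\ \cite{KL}.

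The idea of trading quasideterminant identities for polynomial arithmetic over a skew field appears in the treatment of the Vi\`ete formula by Delenclos--Leroy \cite{DL}, which builds on \cite{LL}. For commuting variables, the description of remainders by symmetric functions is classical, see \cite{Las}. For matrix coefficients and ordinary powers, a close relative of our computation is the resolvent form of a monic matrix polynomial \cite[Chapter 2]{GLR}. Our contribution is to combine these ideas with the residue pairing, so that the shifted theorem takes no more work than the unshifted one.

\subsection{Summary}\label{summary}

The main result is Theorem \ref{specialize}. Its proof in \cite{LR}, the only earlier one known to us, has three parts. First, the elementary functions are written as Jacobi--Trudi quasideterminants in shifts of the complete ones, using explicit expansions of the shifts and the cancellation property of supersymmetric functions. Second, these shifts are compared with translations of the variables by a computation with multiple binomial sums. Third, the resulting quasideterminant of quasideterminants is evaluated by Bazin's theorem.

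None of the three parts is needed here. We clear denominators in the generating series to get a monic polynomial $P$, divide a shifted power by $P$, and compute the top coefficient of the remainder in two ways. Evaluation at the roots of $P$ gives the quotient of quasideterminants, and expansion at infinity gives the complete homogeneous function.

The whole proof is contained in Sections \ref{definitions} and \ref{mainsection}. No result of \cite{LR} is used. The only outside input is the universal property of the free skew field (Appendix \ref{freefield}), which serves to check that the expressions in the theorem exist. Two side clauses of the statement in \cite{LR} need correction, see Remark \ref{corrections}.

The shifted symmetry and the stability under extension can then be read off from $P$. Sections \ref{shifts} and \ref{ribbons}, which are independent of Section \ref{specialization}, reprove the ribbon basis theorem and the shifted MacMahon formula of \cite[Section 2.4]{LR}.

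\section{Noncommutative Shifted Symmetric Functions}

This section recalls the algebra $\Sym^a$ of \cite{LR}, records two elementary lemmas, and treats the ribbon Schur functions.

\subsection{Definitions}\label{definitions}

For a sequence $a=(a_i)_{i\in\mZ}$ in $\Bbbk$, put
\[
\spower{t}{a}^k=(t-a_1)\cdots(t-a_k),\qquad (\tau a)_i=a_{i+1},\qquad \hat a_i=-a_{1-i}.
\]
The variable $t$ is always central. Given a $\Bbbk$-algebra $D$, we compute in the ring $D((t^{-1}))$, where monic polynomials are invertible, and write $\res F$ for the coefficient of $t^{-1}$ in $F$. The series $1/\spower{t}{a}^l$ begins with $t^{-l}$, so every $F\in D[[t^{-1}]]$ has a unique expansion $\sum_{l\geq0}F_l/\spower{t}{a}^l$ with $F_l\in D$.

\begin{definition}
The algebra $\Sym^a$ is the free associative $\Bbbk$-algebra on $S_{1;a},S_{2;a},\ldots$. With $S_{0;a}=1$, the elements $\Lambda_{k;a}$ are determined by
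\begin{equation}\label{series}
\sigma^a(t)=\sum_{k\geq0}\frac{S_{k;a}}{\spower{t}{a}^k},\qquad
\lambda^{\hat a}(-t)=\sum_{k\geq0}\frac{\Lambda_{k;a}}{\spower{-t}{\hat a}^k},\qquad
\lambda^{\hat a}(-t)=\sigma^a(t)^{-1}.
\end{equation}
\end{definition}

\begin{lemma}\label{residue}
Let $b$ be any sequence in $\Bbbk$ and $F=\sum_{l\geq0}F_l/\spower{t}{b}^l$. Then
\[
F_m=\res\bigl(\spower{t}{b}^{m-1}F\bigr)\qquad\text{for all }m\geq1.
\]
\end{lemma}
\begin{proof}
The quotient $\spower{t}{b}^{m-1}/\spower{t}{b}^l$ is a polynomial if $l<m$, equals $1/(t-b_m)$ if $l=m$, and is $O(t^{-2})$ if $l>m$.
\end{proof}

Let $M$ be a square matrix over $D$, and let $M^{ij}$ arise by deleting row $i$ and column $j$. If $M^{ij}$ is invertible, the \emph{quasideterminant} of $M$ at position $(i,j)$ is
\begin{equation}\label{qdet}
|M|_{ij}=M_{ij}-\xi\,(M^{ij})^{-1}\eta,
\end{equation}
where $\xi$ and $\eta$ are row $i$ and column $j$ with $M_{ij}$ removed. For a $1\times1$ matrix it is the single entry. The position $(i,j)$ is often marked by a box, and the order in which the rows are listed is then irrelevant.

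\begin{lemma}\label{linear}
With the other rows fixed, $|M|_{ij}$ is a left $D$-linear function of row $i$. It vanishes exactly when row $i$ is a left linear combination of the other rows.
\end{lemma}
\begin{proof}
Linearity is visible in Eq.~\eqref{qdet}. The only combination of the other rows that agrees with row $i$ outside column $j$ has coefficients $\xi(M^{ij})^{-1}$, and $|M|_{ij}$ is the discrepancy in column $j$.
\end{proof}

\subsection{Shift Operations}\label{shifts}

For $s\in\mZ$, the \emph{shifts} $S_{k;a}^{[s]}$ are the coefficients in the expansion $\sigma^a(t)=\sum_{k\geq0}S_{k;a}^{[s]}/\spower{t}{\tau^{-s}a}^k$. Fix a subring $B\subseteq\Bbbk$ containing all differences $a_i-a_j$. For $k\geq1$, Lemma \ref{residue} gives
\begin{equation}\label{triangular}
S_{k;a}^{[s]}=\sum_{l\geq0}S_{l;a}\res\frac{\spower{t}{\tau^{-s}a}^{k-1}}{\spower{t}{a}^l}\ \in\ S_{k;a}+\sum_{0<l<k}B\,S_{l;a}.
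\end{equation}
Indeed, the residue is $1$ for $l=k$, and $0$ for $l=0$ or $l>k$. It always lies in $B$, because the substitution $t\mapsto t+a_0$ preserves residues and replaces each $a_i$ by $a_i-a_0$.

\subsection{Multiparameter Ribbon Schur Functions}\label{ribbons}

Let $I=(i_1,\ldots,i_n)$ be a composition of degree $d_I=i_1+\cdots+i_n$. Its \emph{standard shifts} are $s_\mu=i_\mu+\cdots+i_{n-1}$ for $1\leq\mu\leq n$, so that $s_n=0$.

\begin{definition}
For $K=(k_1,\ldots,k_n)\in\mZ^n$, let $M$ be the $n\times n$ matrix with $M_{\mu\nu}=S^{[k_\mu]}_{i_\mu+\cdots+i_\nu;a}$ for $\mu\leq\nu$, with ones on the subdiagonal, and with zeros below it. Set
\[
R_{I;a}^{[K]}=(-1)^{n-1}|M|_{1n}.
\]
For $s\in\mZ$ we write $R_{I;a}^{[s]}$ when $K=(s_1+s,\ldots,s_n+s)$. The \emph{ribbon Schur function} $R_{I;a}$ is the case $s=0$.
\end{definition}

Thus a superscript $[s]$ raises the shift in every row by $s$, as in the proof of the product formula in \cite{LR}. For $J=(j_1,\ldots,j_m)$, let $I\cdot J$ be the concatenation, and let $I\triangleright J$ arise from it by merging $i_n$ and $j_1$ into one part $i_n+j_1$.

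\begin{theorem}[Shifted MacMahon Formula, \cite{LR}]\label{macmahon}
The $R_{I;a}$, together with $1$, form a $B$-basis of $B\langle S_{1;a},S_{2;a},\ldots\rangle$. This applies to $B=\mZ[a]$, and to $B=\mZ$ if all $a_i-a_j$ are integers. Moreover,
\[
R_{I;a}^{[d_J-j_m+i_n]}R_{J;a}=R_{I\cdot J;a}+
\begin{cases}R_{I\triangleright J;a},&m\geq2,\\[2pt] R_{I\triangleright J;a}^{[i_n]},&m=1.\end{cases}
\]
\end{theorem}
\begin{proof}
The matrix $M^{1n}$ is unitriangular. Inverting it by the geometric series in Eq.~\eqref{qdet} gives
\begin{equation}\label{cuts}
R_{I;a}^{[K]}=\sum_{0=\nu_0<\nu_1<\cdots<\nu_r=n}(-1)^{n-r}M_{\nu_0+1,\nu_1}M_{\nu_1+1,\nu_2}\cdots M_{\nu_{r-1}+1,\nu_r}.
\end{equation}
The sum runs over the ways of cutting $I$ into blocks, and each block carries the shift of its first part. By Eq.~\eqref{triangular}, $R_{I;a}-S_{i_1;a}\cdots S_{i_n;a}$ is a $B$-combination of monomials of smaller degree, or of equal degree and smaller length. This proves the basis statement.

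Now apply Eq.~\eqref{cuts} to $I\cdot J$ with shifts $(K,L)$, where $L=(l_1,\ldots,l_m)$. The terms with a cut between $i_n$ and $j_1$ add up to $R_{I;a}^{[K]}R_{J;a}^{[L]}$. The other terms do not involve $l_1$. They correspond to the ways of cutting $I\triangleright J$, with the opposite sign since there is one part fewer. Hence
\[
R_{I\cdot J;a}^{[K,L]}=R_{I;a}^{[K]}R_{J;a}^{[L]}-R_{I\triangleright J;a}^{[K,l_2,\ldots,l_m]}.
\]
Take for $(K,L)$ the standard shifts of $I\cdot J$. Then $L$ is standard for $J$, and $k_\mu=s_\mu+d_J-j_m+i_n$. The list $(K,l_2,\ldots,l_m)$ is standard for $I\triangleright J$ if $m\geq2$, and exceeds the standard list by $i_n$ in each entry if $m=1$.
\end{proof}

Eq.~\eqref{cuts} is an instance of \cite[Proposition 2.6]{Getal}, and the general shifts $K$ and the triangularity argument come from \cite{LR}. Splitting the sum, a device familiar from the unshifted case, replaces the homological relations and the induction used there.

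\section{Specialization}\label{specialization}

We turn to the main theorem. From now on $n\geq1$, and $D$ is the free skew field over $\Bbbk$ on $x_1,\ldots,x_n$.

\subsection{Shifted Symmetric Specialization}\label{mainsection}

\begin{assumption}\label{equidistant}
As in \cite{LR}, the sequence $a$ is \emph{equidistant}: for some $c\in\Bbbk$ we have $a_{i+1}-a_i=c$ for all $i$.
\end{assumption}

For $m\geq0$, consider the row vector
\[
u_m=\Bigl(\spower{x_1}{\tau^{1-n}a}^m,\ \spower{x_2}{\tau^{2-n}a}^m,\ \ldots,\ \spower{x_n}{a}^m\Bigr).
\]
We write $|m_1,\ldots,\boxed{m_i},\ldots,m_n|$ for the quasideterminant of the matrix with rows $u_{m_1},\ldots,u_{m_n}$, taken at the last entry of $u_{m_i}$.

\begin{lemma}\label{existence}
If $m_1,\ldots,m_n$ are distinct, this matrix is invertible, and $|m_1,\ldots,\boxed{m_i},\ldots,m_n|$ is defined and nonzero.
\end{lemma}
\begin{proof}
When the variables are made to commute, the top degree part of any minor is the corresponding minor of $(x_j^{m_i})$, which is nonzero. By Theorem \ref{cohn}, every square submatrix is therefore invertible over $D$. So the quasideterminant is defined, and it is nonzero by Lemma \ref{linear}.
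\end{proof}

\begin{definition}[\cite{LR}]\label{specdef}
The elements $\Lambda_{k;a}(x_1,\ldots,x_n)$ and $S_{k;a}(x_1,\ldots,x_n)$ of $D$ are determined by Eq.~\eqref{series} together with
\begin{equation}\label{specseries}
\lambda^{\hat a}(-t)=
\begin{vmatrix}
u_0&1/\spower{t}{\tau^{-n}a}^{n}\\
u_1&1/\spower{t}{\tau^{1-n}a}^{n-1}\\
\vdots&\vdots\\
u_{n-1}&1/\spower{t}{\tau^{-1}a}^{1}\\
u_n&\boxed{1}
\end{vmatrix}.
\end{equation}
The matrix has size $(n+1)\times(n+1)$. We abbreviate these elements to $\Lambda_k$ and $S_k$.
\end{definition}

\begin{theorem}[Specialization, \cite{LR}]\label{specialize}
We have $\Lambda_0=S_0=1$, and $\Lambda_k=0$ for $k>n$. For $1\leq k\leq n$,
\begin{equation}\label{Lformula}
\Lambda_k=(-1)^{k-1}\,\bigl|0,\ldots,\widehat{n-k},\ldots,\boxed{n}\,\bigr|\cdot\bigl|0,\ldots,\boxed{n-k},\ldots,n-1\bigr|^{-1},
\end{equation}
where the hat marks an omitted index. For every $k\geq0$,
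\begin{equation}\label{Sformula}
S_k=\bigl|0,\ldots,n-2,\boxed{n+k-1}\,\bigr|\cdot\bigl|0,\ldots,n-2,\boxed{n-1}\,\bigr|^{-1}.
\end{equation}
\end{theorem}

We first fix notation for the proof. Put
\[
y_j=x_j-jc,\qquad p_m=\spower{t}{\tau^{-n}a}^m=(t-a_{1-n})\cdots(t-a_{m-n}).
\]
Comparing linear factors shows that
\begin{equation}\label{factors}
\spower{t}{\tau^{m-n}a}^l=\frac{p_{m+l}}{p_m}\quad(l,m\geq0),\qquad
\spower{-t}{\hat a}^k=(-1)^k\frac{p_n}{p_{n-k}}\quad(0\leq k\leq n).
\end{equation}
For $f=\sum f_it^i\in D[t]$, set $f(y)=\sum f_iy^i$ and $v(f)=(f(y_1),\ldots,f(y_n))$. The map $v$ is left $D$-linear. Its kernel is a left ideal, since $(tf)(y)=f(y)y$. Finally, $x_j-a_{i+j-n}=y_j-a_{i-n}$ gives
\begin{equation}\label{rows}
u_m=v(p_m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{specialize}]
\emph{Step 1: clearing denominators.} Let $V$ be the matrix with rows $u_0,\ldots,u_{n-1}$. The last column in Eq.~\eqref{specseries} has entries $p_m/p_n$, so Eq.~\eqref{qdet} says that
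\[
\lambda^{\hat a}(-t)=P/p_n,\qquad\text{where}\quad P=p_n-u_nV^{-1}(p_0,\ldots,p_{n-1})^{\mathsf T}.
\]
The polynomial $P$ is monic of degree $n$, and $v(P)=u_n-u_nV^{-1}V=0$. Comparison with Eq.~\eqref{series}, using Eq.~\eqref{factors}, shows that $\Lambda_0=S_0=1$, that $\Lambda_k=0$ for $k>n$, and that
\begin{equation}\label{twoexpansions}
P=\sum_{k=0}^n(-1)^k\Lambda_k\,p_{n-k},\qquad P^{-1}=\frac{\sigma^a(t)}{p_n}=\sum_{k\geq0}\frac{S_k}{p_{n+k}}.
\end{equation}

\emph{Step 2: remainders.} Since $P$ is monic, any $f\in D[t]$ can be divided by it:
\begin{equation}\label{division}
f=QP+r_0p_0+\cdots+r_{n-1}p_{n-1},\qquad Q\in D[t],\quad r_i\in D.
\end{equation}
Applying $v$ gives $v(f)=r_0u_0+\cdots+r_{n-1}u_{n-1}$. Replace the row $u_i$ of $V$ by $v(f)$, and let $\Delta_i(f)$ be the quasideterminant at the last entry of that row. Lemma \ref{linear} gives $\Delta_i(f)=r_i\,\Delta_i(p_i)$, that is,
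\begin{equation}\label{cramer}
r_i=\Delta_i(f)\,\Delta_i(p_i)^{-1}.
\end{equation}

\emph{Step 3: two choices of $f$.} For $f=p_n$, the first expansion in Eq.~\eqref{twoexpansions} shows that $r_{n-k}=(-1)^{k-1}\Lambda_k$. So Eq.~\eqref{cramer} with $i=n-k$ is Eq.~\eqref{Lformula}.

For $f=p_{n+k-1}$, multiply Eq.~\eqref{division} on the right by $P^{-1}=t^{-n}+O(t^{-n-1})$:
\[
p_{n+k-1}P^{-1}=Q+r_{n-1}t^{-1}+O(t^{-2}).
\]
By Lemma \ref{residue} and the second expansion in Eq.~\eqref{twoexpansions}, the left side has residue $S_k$. Hence $r_{n-1}=S_k$, and Eq.~\eqref{cramer} with $i=n-1$ is Eq.~\eqref{Sformula}.
\end{proof}

\begin{example}
For $n=2$, the remainder of $p_{k+1}$ is the linear polynomial with the same values at $y_1$ and $y_2$, and $S_k$ is its slope:
\[
S_k=\bigl(p_{k+1}(y_2)-p_{k+1}(y_1)\bigr)(y_2-y_1)^{-1}.
\]
If $a_i=i-1$ and $k=1$, this is $\bigl(x_2(x_2-1)-(x_1+1)x_1\bigr)(x_2-x_1-1)^{-1}$, as found in \cite[Section 3.1]{LR}.
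\end{example}

\begin{remark}\label{corrections}
The statement in the arXiv version of \cite{LR} has $\Lambda_1=1$ in place of $\Lambda_0=1$. It also asserts that $S_k=0$ for $k>n$. This clause is false: for $n=1$ and $a=0$ we have $\lambda^{\hat a}(-t)=1-x_1/t$, so $S_k=x_1^k$. The correct value for $k>n$ is given by Eq.~\eqref{Sformula}, and by Lemma \ref{existence} it is never zero.
\end{remark}

\begin{remark}
Assumption \ref{equidistant} was used only for Eq.~\eqref{rows}. For an arbitrary sequence $a$, take $y_1,\ldots,y_n$ as the free variables and Eq.~\eqref{rows} as the definition of $u_m$. Then Lemma \ref{existence} and Theorem \ref{specialize} hold with the same proofs.
\end{remark}

\begin{proposition}[Shifted Symmetry, \cite{LR}]
All $\Lambda_k$ and $S_k$ are invariant under the substitution $(x_i,x_{i+1})\mapsto(x_{i+1}-c,x_i+c)$.
\end{proposition}
\begin{proof}
As $V$ is invertible, $P$ is the only monic polynomial of degree $n$ that vanishes at $y_1,\ldots,y_n$. The substitution interchanges $y_i$ and $y_{i+1}$, so it fixes $P$, and with it the coefficients in Eq.~\eqref{twoexpansions}.
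\end{proof}

\subsection{Stability under Extension}

The same characterization of $P$ gives the identity behind the projective system of \cite[Section 3.2]{LR}.

\begin{proposition}[\cite{LR}]
For every $F\in\Sym^a$, the substitution $x_{n+1}=a_1$ is defined on $F(x_1,\ldots,x_{n+1})$, and
\[
F(x_1,\ldots,x_n,a_1)=F(x_1,\ldots,x_n).
\]
\end{proposition}
\begin{proof}
Mark the objects for $n+1$ variables by a prime. Then $p'_{m+1}=(t-a_{-n})p_m$, and the substitution sends $y_{n+1}$ to $a_{-n}$. The image of $V'$ has last column $(1,0,\ldots,0)^{\mathsf T}$. Deleting this column and the first row leaves $V\operatorname{diag}(y_j-a_{-n})$, so the image of $V'$ is invertible.

By Theorem \ref{cohn}, the substitution is thus defined on the coefficients of $P'$. It sends $P'$ to the unique monic polynomial of degree $n+1$ vanishing at $y_1,\ldots,y_n,a_{-n}$, which is $(t-a_{-n})P$. Hence it sends $P'/p'_{n+1}$ to $P/p_n$. The specializations of $F$ are given by one and the same polynomial in the coefficients of these two series.
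\end{proof}

\appendix
\section{The Universal Property of the Free Skew Field}\label{freefield}

The free skew field $D$ is by definition the universal field of fractions of $\Bbbk\langle x_1,\ldots,x_n\rangle$. We use its universal property in the following form, see \cite[Chapter 4]{Coh}.

\begin{theorem}[Cohn]\label{cohn}
Let $\varphi$ be a $\Bbbk$-algebra homomorphism from $\Bbbk\langle x_1,\ldots,x_n\rangle$ to a skew field. Every square matrix $M$ over $\Bbbk\langle x_1,\ldots,x_n\rangle$ for which $\varphi(M)$ is invertible is invertible over $D$. Moreover, $\varphi$ extends to the subalgebra of $D$ generated by the $x_j$ and the entries of all such inverses $M^{-1}$.
\end{theorem}

\begin{thebibliography}{GKLLRT}

\bibitem[BHS]{BHS} D. Bump, A. Hardt, and T. Scrimshaw, \emph{On the boson-fermion correspondence for factorial Schur functions}, arXiv:2502.02841 (2025).

\bibitem[Coh]{Coh} P. M. Cohn, \emph{Skew Fields: Theory of General Division Rings}, Encyclopedia Math. Appl. 57, Cambridge University Press, 1995.

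\bibitem[DL]{DL} J. Delenclos and A. Leroy, \emph{Noncommutative symmetric functions and $W$-polynomials}, arXiv:math/0606614 (2006).

\bibitem[GKLLRT]{Getal} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh, and J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. 112 (1995), 218--348.

\bibitem[GR1]{GR1} I. M. Gelfand and V. S. Retakh, \emph{Determinants of matrices over noncommutative rings}, Funct. Anal. Appl. 25 (1991), 91--102.

\bibitem[GR2]{GR2} I. M. Gelfand and V. S. Retakh, \emph{Noncommutative Vieta theorem and symmetric functions}, arXiv:q-alg/9507010 (1995).

\bibitem[GLR]{GLR} I. Gohberg, P. Lancaster, and L. Rodman, \emph{Matrix Polynomials}, Academic Press, 1982.

\bibitem[KL]{KL} D. Krob and B. Leclerc, \emph{Minor identities for quasi-determinants and quantum determinants}, Comm. Math. Phys. 169 (1995), 1--23.

\bibitem[LL]{LL} T. Y. Lam and A. Leroy, \emph{Vandermonde and Wronskian matrices over division rings}, J. Algebra 119 (1988), 308--336.

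\bibitem[Las]{Las} A. Lascoux, \emph{Symmetric Functions and Combinatorial Operators on Polynomials}, CBMS Regional Conf. Ser. in Math. 99, American Mathematical Society, 2003.

\bibitem[LR]{LR} R. Laugwitz and V. Retakh, \emph{Noncommutative shifted symmetric functions}, Mosc. Math. J. 20 (2020). Our references are to the preprint arXiv:1807.09197 (2018).

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Schur functions: theme and variations}, Actes 28e S\'eminaire Lotharingien, Publ. I.R.M.A. Strasbourg, 1992, 5--39.

\bibitem[OO]{OO} A. Okounkov and G. Olshanski, \emph{Shifted Schur functions}, St. Petersburg Math. J. 9 (1998), 239--300; arXiv:q-alg/9605042.

\end{thebibliography}

\end{document}
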